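\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\par\smallskip}

\begin{document}

\title{Hopf rigidity for a periodic elliptic equation in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\em Abstract.}
We study Laplace's equation perturbed by a periodic potential. We show that in
dimension two the minimal solutions cannot form a smooth foliation for every
slope, with compact leaves for the rational slopes, unless the potential is
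independent of the unknown function. This answers in dimension two a question of
Bialy and MacKay. The same method gives a sharp volume inequality for Riemannian
three-tori which are smoothly foliated by minimal surfaces in all directions. In
particular, such a torus is flat if it is conformally flat. No smallness or
symmetry is assumed.}

\section{Introduction and main results}

Let $V(u,x_1,\dots,x_n)$ be smooth and $1$-periodic in every variable. Our
subject is the equation
\begin{equation}\label{eq}
\Delta u=-V_u(u,x),
\end{equation}
whose solutions are the critical points of
\begin{equation}\label{fun}
I(u)=\int \tfrac12|\nabla u|^2-V(u,x)\,dx .
\end{equation}
A function on $\R^n$ has {\it slope} $\alpha$ if $u-\alpha\cdot x$ is bounded. A
{\it minimal foliation of slope $\alpha$} is a foliation of $\T^{n+1}$ whose
leaves lift to graphs of solutions of (\ref{eq}) of slope $\alpha$. By
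Weierstrass' theorem these solutions minimise (\ref{fun}) under compactly
supported variations.

If $V_u\equiv0$, parallel hyperplanes form a minimal foliation of each slope.
Bialy and MacKay \cite[\S5]{BM} asked whether any other periodic potential has a
smooth minimal foliation of every slope, and Bialy has recently posed the problem
again \cite[Question 4]{OP}. For rational slopes one has to require compact
leaves, since otherwise the pendulum is a counterexample (see the end of
Section 3).

The question has its origin in E Hopf's theorem that a two-torus without
conjugate points is flat \cite{Ho}, extended to all dimensions by Burago and
Ivanov \cite{BI}. For $n=1$ equation (\ref{eq}) is Newton's equation, and
rigidity is known; see \cite{BP}, \cite{OP}. For any $n$, Moser \cite{M1}
constructed minimal laminations of every slope, and proved \cite{M2} that smooth
foliations of Diophantine slope survive small perturbations. Bangert \cite{Ba1}
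showed that gaps do occur. The rigidity theorem of \cite{BM} concerns radial,
compactly supported potentials in the plane and is proved by reduction to an
ordinary differential equation. For periodic potentials there is no such
reduction, and no invariant Liouville measure with which to run Hopf's argument.

Our main result is that rigidity nevertheless holds for $n=2$. Throughout, smooth
means $C^\infty$.

\begin{theorem}\label{T1}
Let $n=2$. Suppose that for every $\alpha\in\R^2$ there is a smooth minimal
foliation of slope $\alpha$, whose leaves are compact if $\alpha\in\Q^2$. Then
$V_u\equiv0$.
\end{theorem}

Nothing is assumed about the dependence of the foliation on $\alpha$. We deduce
Theorem \ref{T1} from an estimate which holds for every potential. Call
$\alpha\in\R^2$ {\it Diophantine} if
$\operatorname{dist}(q\alpha,\Z^2)\ge\gamma q^{-\tau}$ for some $\gamma,\tau>0$
and all integers $q\ge1$. Let $\D$ be the set of Diophantine slopes having a
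smooth minimal foliation. Let $\K\subset\T^3\times\R^2$ be the set of all
$1$-jets $(x,u(x),\nabla u(x))$ of the leaves of these foliations.

\begin{theorem}\label{T2}
Let $n=2$. The Lebesgue measure of the complement of $\K$ is at least
$\frac14|\R^2\setminus\D|$, and it is positive unless $V_u\equiv0$.
\end{theorem}

The Riemannian form of the question is due to Bangert \cite{Ba2}: must a torus be
flat if every primitive homology class of codimension one has a foliation by
minimal tori? Marques, Neves and Sun \cite{MNS} and Nguyen \cite{N} have recently
found non-flat examples in all dimensions $\ge3$. Our method shows what remains
of rigidity on $\T^3$.

We say that a smooth foliation of $\T^3=\R^3/\Z^3$ has {\it class} $a$, where
$a\ne0$ is a constant covector, if its lifted leaves are the level sets of a
smooth function $f(z)$ without critical points such that $f-a\cdot z$ is bounded.
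The class is {\it rational} if it is proportional to an integer vector. The
stable norm of a metric $g$ on $H_2(\T^3,\R)\cong H^1(\T^3,\R)$ is
$$
\|a\|=\inf_{\phi\in C^\infty(\T^3)}\int_{\T^3}|a+d\phi|_g\,d\vol .
$$
Let $B\subset\R^3$ be its unit ball and $B^*$ the dual ball.

\begin{theorem}\label{T3}
Let $g$ be a smooth metric on $\T^3$ having in every class a smooth foliation by
minimal surfaces, with compact leaves if the class is rational. Then
\begin{equation}\label{volin}
\vol(g)^2\le\frac{3}{4\pi}\,|B^*|,
\end{equation}
with equality if and only if $g$ is flat. In particular:

(a) if $g$ is conformal to a flat metric, then $g$ is flat;

(b) if $g$ has the same stable norm as a flat metric $g_0$, then
$\vol(g)\le\vol(g_0)$, with equality only if $g$ is flat.
\end{theorem}

Part (a) is an analogue for minimal surfaces of the theorem of Knauf \cite{Kn}
and Croke and Fathi \cite{CF} on conformally flat tori without conjugate points.
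The rigidity statement in (b) was proved in \cite{MNS} for metrics close to a
flat one, and (b) was proved in \cite{N} for metrics with a free isometric circle
action. Those two results do not need our smoothness hypothesis.

The proofs compare the volume swept out in phase space by the foliations with two
quantities determined by their homology classes. The volume is the integral of a
Jacobian $J$. If $\xi$ is the positive Jacobi field of a foliation, then in
dimension two $J$ is positive, and the integrals of $J\xi^{-3}$ and $J\xi$ are
both homological. H\"older's inequality then bounds the integral of $J$, with
equality only for constant $\xi$. A separate argument, based on the compact
leaves, shows that the non-Diophantine slopes sweep out no volume.

Section 2 sets this up for both problems at once. Theorems \ref{T1} and \ref{T2}
are proved in Section 3, and Theorem \ref{T3} in Section 4.

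\section{The volume swept out by the foliations}

Write $z=(x_1,x_2,u)$. The measure $dz$, the divergence and the cross product are
those of $\R^3$, and a bar denotes the mean over $\T^3$. If $\eta$ is a closed
$1$-form and $\dv Y=0$, then $\int\eta(Y)\,dz=\bar\eta\cdot\bar Y$.

We treat two cases, (P) for a potential and (M) for a metric. In each we attach
to $z\in\T^3$ a quadric $S_z=\{X\in\R^3:H(z,X)=0\}$. Denote by $\nu=d_XH$ its
conormal and by $Q$ the Hessian of $H$ in $X$. We write $Qv$ for the covector
$Q(v,\cdot)$ and $Q(v)$ for $Q(v,v)$.

\smallskip
(P) Here $H=\frac12\big((X^1)^2+(X^2)^2\big)+X^3+V$. The points of $S_z$ are
$X=-(p,\frac12|p|^2+V)$ with $p\in\R^2$. We have $\nu=du-p\cdot dx$ and
$Q=dx_1^2+dx_2^2$.

\smallskip
(M) Here $H=\frac1{2\rho}g(X,X)-\frac\rho2$, where $\rho=\sqrt{\det g}$. The
points of $S_z$ are $X=\rho N$ with $|N|_g=1$. We have $\nu=g(N,\cdot)$ and
$Q=g/\rho$.

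\smallskip
Since $H$ is quadratic, two points $X$ and $X'=X+Y$ of $S_z$ satisfy
\begin{equation}\label{quad}
\nu'-\nu=QY,\qquad \nu(Y)=-\tfrac12Q(Y),\qquad \nu'(Y)=\tfrac12Q(Y).
\end{equation}
Moreover $|Y|^2\le CQ(Y)$ when $X,X'$ lie in a bounded set. In both cases $Q$ is
positive definite on $\ker\nu$, and one checks directly that
\begin{equation}\label{norm}
v_1\times v_2=\pm\nu\quad\mbox{for a $Q$-orthonormal basis $v_1,v_2$ of }\ker\nu .
\end{equation}
Give $S_z$ the area defined by $Q$, and let $m$ be the product of this area with
$dz$ on the phase space $\mathcal S=\{(z,X):X\in S_z\}$. In case (P), $m=dz\,dp$.
In case (M), $m$ is the Liouville measure, of total mass $4\pi\vol(g)$.

A foliation determines a vector field $X(z)\in S_z$: take $p$ to be the gradient
of the leaf through $z$, or $N$ to be its unit normal pointing towards increasing
$f$. The leaves are tangent to $\ker\nu$, and they are minimal if and only if
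$$\dv X=0 .$$
Indeed, in case (P) we have $-\dv X=\dv_xp+p\cdot p_u+V_u=\Delta u+V_u$, and in
case (M) the function $\rho^{-1}\dv X$ is the mean curvature. This is the usual
calibration of a field of extremals.

A foliation of slope $\alpha$ has class $a=(-\alpha,1)$; take $f(z)$ to be the
height at $x=0$ of the leaf through $z$. In case (M) the sphere of directions is
covered by six charts of this form, which differ by signed permutations of the
coordinates. We work in one of them and define $\D$ as before. For Diophantine
$\alpha$ we have $|a\times k|\ge\gamma'|k|^{-\tau}$ for all
$k\in\Z^3\setminus\{0\}$.

Let $\alpha\in\D$. Integer translations permute the level sets of $f$, so
$f(z+k)=T_k(f(z))$ for commuting smooth diffeomorphisms $T_k$ of $\R$ with
translation numbers $a\cdot k$. After a smooth change of $f$ we may assume
$T_{e_3}(t)=t+1$. The theorem of Fayad and Khanin \cite{FK} states that commuting
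smooth orientation preserving circle diffeomorphisms, whose rotation numbers form
a Diophantine vector in the above sense, are simultaneously smoothly conjugate to
rotations. Apply it to $T_{e_1},T_{e_2}$. We obtain a smooth function $\theta$
such that
\begin{equation}\label{theta}
\theta-a\cdot z\ \mbox{ is periodic},\qquad \nu=\xi\,d\theta,\qquad \xi>0 .
\end{equation}
For two such foliations, of classes $a$ and $a'$, put $Y=X'-X$. Integrating
$(d\theta'-d\theta)(Y)$ and using (\ref{quad}) gives
\begin{equation}\label{flux}
\frac12\int\Big(\frac1\xi+\frac1{\xi'}\Big)Q(Y)\,dz=(a'-a)\cdot\bar Y .
\end{equation}
Hence the foliation of slope $\alpha\in\D$ is unique; we call its field
$X_\alpha$. It also follows that the first two components of $\bar X_\alpha$
determine $\alpha$. For $E\subset\D$ put
$\K_E=\{(z,X_\alpha(z)):z\in\T^3,\ \alpha\in E\}$. In case (M), $\K$ denotes the
union of the sets $\K_\D$ from the six charts.

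We need three lemmas. The first solves the linearisation of (\ref{theta}) with
respect to $\alpha$.

\begin{lemma}\label{L1}
Let $\alpha\in\D$. For $i=1,2$ there are a smooth closed $1$-form $\eta_i$ on
$\T^3$ with mean $-dx_i$ and a smooth vector field $W_i$ such that
$$
\dv W_i=0,\qquad \nu(W_i)=0,\qquad QW_i=\xi\eta_i\ \mbox{ on }\ker\nu .
$$
Define a function $J$ on $\T^3$ and a number $G$ by $W_1\times W_2=J\nu$ and
$\bar W_1\times\bar W_2=Ga$. Then $J>0$, and
\begin{equation}\label{two}
\int J\xi^{-3}\,dz=1,\qquad \int J\xi\,dz=G .
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
The set $\D$ is a countable union of bounded measurable sets $F$ with the
following property. The fields $W_i$ are uniformly bounded for $\alpha\in F$, and
for $\alpha,\beta\in F$
$$
\Big\|X_\beta-X_\alpha-\sum_i(\beta_i-\alpha_i)W_i\Big\|_{C^0}
\le C_F|\beta-\alpha|^{17/16},
$$
where $W_i$ is taken at $\alpha$.
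\end{lemma}

\begin{lemma}\label{L3}
Under the hypothesis of Theorem \ref{T1} or of Theorem \ref{T3} we have
$m(\mathcal S\setminus\K)=0$.
\end{lemma}

Their proofs are given in Section 5. By Lemma \ref{L2}, the maps
$\alpha\mapsto X_\alpha(z)$ and $\alpha\mapsto\bar X_\alpha$ are Lipschitz on
each $F$, with partial derivatives $W_i(z)$ and $\bar W_i$ at the density points
of $F$. By (\ref{norm}), the Jacobian of the first map is $J(z)$. The area
formula and Fubini's theorem give
\begin{equation}\label{area}
m(\K_E)\le\int_E\bar J\,d\alpha
\end{equation}
when $E$ is the intersection of $\D$ with a Borel set. Since
$J=(J\xi^{-3})^{1/4}(J\xi)^{3/4}$, H\"older's inequality and (\ref{two}) give
\begin{equation}\label{holder}
\bar J\le G^{3/4},\quad\mbox{with equality only if $\xi$ is constant.}
\end{equation}

\begin{remark}
The measure $G^{3/4}d\alpha$ is the affine surface area \cite{Sc} of the convex
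surface traced by $\bar X_\alpha$, and $m$ is the mean affine area of the
quadrics $S_z$. Thus (\ref{area}) and (\ref{holder}) say that averaging does not
decrease affine area.
\end{remark}

\section{Rigidity of potentials for $n=2$}

Subtracting from $V$ a function of $x$ does not change (\ref{eq}), so we assume
$$\int_0^1V(u,x)\,du=0\quad\mbox{for all }x .$$
The phase space is not compact, and we need to know how the foliations behave for
large slopes.

\begin{lemma}\label{L4}
Let $p(z)$ be the gradient field of a smooth minimal foliation of slope $\alpha$.
Then

(i) $|p-\alpha|\le C$, where $C$ depends only on $V$;

(ii) $|p|^2+2V-|\alpha|^2\to0$ as $|\alpha|\to\infty$, uniformly in $z$ and in
the foliation.
\end{lemma}

We first use the lemma to prove the theorems.

\pf{Theorems \ref{T1} and \ref{T2}}
For $\alpha\in\D$ let $p_\alpha$ be the gradient field and
$c_\alpha=\bar p_\alpha$. The first two components of $\bar X_\alpha$ are
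$-c_\alpha$. So $\alpha\mapsto c_\alpha$ is injective, and its Jacobian is $G$.
Let $E=\D\cap\{|\alpha|\le R\}$. By Lemma \ref{L4} there is
$\varepsilon=\varepsilon(R)$, tending to $0$ as $R\to\infty$, such that
$$
|p_\alpha|^2+2V>R^2-\varepsilon\ \ \mbox{if }|\alpha|>R,\qquad
|c_\alpha|^2\le R^2+\varepsilon\ \ \mbox{if }|\alpha|\le R .
$$
For the second inequality use (i) when $|\alpha|\le R/2$. Otherwise use (ii) and
$|c_\alpha|^2\le\int(|p_\alpha|^2+2V)\,dz$.

For large $R$ the region $\{|p|^2+2V\le R^2-\varepsilon\}$ has measure
$\pi(R^2-\varepsilon)$, and its intersection with $\K$ lies in $\K_E$. So
(\ref{area}) gives
$$
m(\mathcal S\setminus\K)\ge\pi(R^2-\varepsilon)-\int_E\bar J\,d\alpha .
$$
On the other hand,
$$
\pi R^2\ge\int_EG\,d\alpha-\pi\varepsilon,\qquad
\pi R^2=|E|+\big|\{|\alpha|\le R\}\setminus\D\big| ,
$$
the first by the area formula for $c$. Combine these two relations with weights
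$\frac34$ and $\frac14$ and substitute. By (\ref{two}),
$$
\tfrac34G+\tfrac14-\bar J=\int\big(\tfrac34\xi+\tfrac14\xi^{-3}-1\big)J\,dz .
$$
The bracket is non-negative and vanishes only for $\xi=1$. Letting $R\to\infty$
we obtain
\begin{equation}\label{sum}
m(\mathcal S\setminus\K)\ge\frac14|\R^2\setminus\D|
+\int_\D\int_{\T^3}\Big(\frac34\xi+\frac14\xi^{-3}-1\Big)J\,dz\,d\alpha .
\end{equation}

Suppose that the left side is zero. Then $\D$ has full measure and, since $J>0$,
we have $\xi\equiv1$ for some $\alpha\in\D$. For this slope $du-p\cdot dx$ is
closed, so $p_u=0$ and the leaves are the translates $u(x)+t$ of one of them.
Hence $V_u(u(x)+t,x)=-\Delta u(x)$ does not depend on $t$. Its mean in $t$ is
zero, so $V_u\equiv0$. This proves Theorem \ref{T2}. Theorem \ref{T1} follows
from it by Lemma \ref{L3}. $\Box$

\pf{Lemma \ref{L4}}
We use the interior gradient estimate in the form
\begin{equation}\label{landau}
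\|\nabla w\|_\infty^2\le C\,\osc w\,\|\Delta w\|_\infty ,
\end{equation}
valid for bounded smooth functions on $\R^2$ with bounded Laplacian.

Part (i) is a version of Moser's estimate \cite{M1}. Let $u$ be a leaf and
$w=u-\alpha\cdot x$. For $k\in\Z^2$ and $j\in\Z$ the function $u(\cdot+k)-j$ is
also a leaf, so it lies on one side of $u$ or equals $u$. Iterating the
translation shows that it lies below $u$ if $j>\alpha\cdot k$ and above $u$ if
$j<\alpha\cdot k$. Hence $|w(x+k)-w(x)|\le1$, and so
$\osc w\le1+\sqrt2\,\|\nabla w\|_\infty$. As $|\Delta w|\le\max|V_u|$,
inequality (\ref{landau}) bounds both $\nabla w$ and $\osc w$ independently of
$\alpha$.

For (ii) put $\lambda=|\alpha|\ge1$ and $e=\alpha/\lambda$. Functions on $\T^3$
will be evaluated on the graph of $u$. Call such a function {\it oscillating} if
its mean in $u$ is zero for each $x$, and let $\mathcal I$ denote the oscillating
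primitive in $u$. Set
$$
\Phi=\mathcal IV,\qquad \Phi_1=2e\cdot\nabla_x\mathcal I^2V,\qquad
v=w+\lambda^{-2}\Phi-\lambda^{-3}\Phi_1 .
$$
Since $\nabla u=\lambda e+\nabla w$, the chain rule and (\ref{eq}) give
\begin{align}
\nabla v&=\nabla w+\lambda^{-1}Ve+O(\lambda^{-2}),\label{gradv}\\
\Delta v&=2\lambda^{-1}V_u\,e\cdot\nabla w+\lambda^{-2}f_0
+O\big(\lambda^{-2}|\nabla w|+\lambda^{-3}\big),\nonumber
\end{align}
where $f_0=-VV_u+\Delta_x\Phi-2e\cdot\nabla_x\partial_u\Phi_1$ is oscillating.
Thus $\|\Delta v\|_\infty\le C(\lambda^{-1}\|\nabla v\|_\infty+\lambda^{-2})$, and
(\ref{landau}) yields $\|\nabla v\|_\infty\le C/\lambda$. Consequently, for any
$x_0$, the function $\hat v(x)=v(x_0+\lambda x)-v(x_0)$ is uniformly bounded,
together with its gradient, and satisfies
\begin{equation}\label{blow}
\Delta\hat v=2V_u\,e\cdot\nabla\hat v+(f_0-2VV_u)+O(\lambda^{-1}).
\end{equation}

Take any sequence of leaves and points $x_0$ with $\lambda\to\infty$. The right
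side of (\ref{blow}) is bounded, so a subsequence of the $\hat v$ converges in
$C^1_{loc}$. An oscillating function $h$ satisfies
$$h=\lambda^{-1}e\cdot\nabla\big[(\mathcal Ih)(u(x),x)\big]+O(\lambda^{-1}),$$
so after rescaling it tends to zero weakly$^*$ in $L^\infty$. This applies to
$V_u$ and to $f_0-2VV_u$. The limit of the $\hat v$ is therefore harmonic and
bounded, hence constant. We conclude that $\lambda\|\nabla v\|_\infty\to0$. By
(\ref{gradv}), $\nabla u=\lambda e-\lambda^{-1}Ve+o(\lambda^{-1})$, and squaring
gives (ii). $\Box$

\medskip
The following example shows that compactness of the leaves cannot be dropped from
Theorem \ref{T1}, even for a single slope.

\medskip\noindent{\bf Example}\par\smallskip
Take the pendulum potential $V=-\frac12\sin^22\pi u$, in any dimension. For
$\alpha\ne0$ choose $h>0$ with $|\alpha|\int_0^1(h+\sin^22\pi u)^{-1/2}du=1$. The
solutions of
$$\nabla u=(h+\sin^22\pi u)^{1/2}\,\alpha/|\alpha|$$
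form a smooth minimal foliation of slope $\alpha$, with compact leaves if
$\alpha$ is rational. The solutions of $\nabla u=(\sin2\pi u,0,\dots,0)$ form a
smooth minimal foliation of slope $0$, but only two of its leaves are compact.

\section{Proof of Theorem \ref{T3}}

Take $\alpha\in\D$. For any covector $b$ and any periodic $\phi$ we have
$b\cdot\bar X_\alpha=\int(b+d\phi)(N)\,d\vol$. Hence
$b\cdot\bar X_\alpha\le\|b\|$. Choosing $b+d\phi=d\theta$ shows that equality
holds for $b=a$. So $\bar X_\alpha\in\partial B^*$ and
$a\cdot\bar X_\alpha=\|a\|$.

In the next formulas $\int d\alpha$ means the sum over the six charts of the
integrals over $\D\cap[-1,1]^2$. The corresponding sets of directions overlap
only in a null set. For $0<t<1$ consider the maps
$$
(t,\alpha)\mapsto t\bar X_\alpha\in B^*,\qquad
(t,\alpha)\mapsto t\,a/\|a\|\in B .
$$
By (\ref{flux}), different directions have different $\bar X$, so both maps are
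injective off the overlaps. Their Jacobians are
$t^2\bar X_\alpha\cdot(\bar W_1\times\bar W_2)=t^2\|a\|G$ and $t^2\|a\|^{-3}$.
Therefore
$$
\int\|a\|G\,d\alpha\le3|B^*|,\qquad \int\|a\|^{-3}d\alpha\le3|B| .
$$
Lemma \ref{L3}, (\ref{area}), (\ref{holder}) and H\"older's inequality now give
\begin{equation}\label{chain}
4\pi\vol(g)=m(\K)\le\int\bar J\,d\alpha\le\int G^{3/4}d\alpha
\le3|B^*|^{3/4}|B|^{1/4}.
\end{equation}
The Blaschke--Santal\'o inequality $|B|\,|B^*|\le(4\pi/3)^2$ (see \cite{Sc})
turns this into (\ref{volin}).

For a constant metric $B^*=\{\rho N:|N|_g\le1\}$ has volume
$\frac{4\pi}3\rho^2$, so flat metrics give equality. Conversely, suppose that
equality holds. By (\ref{holder}), $\xi$ is constant for almost every direction.
For these directions $d\theta=\xi^{-1}g(N,\cdot)$ is closed, coclosed and of
constant length. The harmonic representative depends linearly on the class, so
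every harmonic $1$-form has constant length. A basis of harmonic forms then has
constant inner products and is pointwise independent. Its local primitives are
coordinates in which $g$ is constant, so $g$ is flat.

Part (b) is immediate, because $g$ and $g_0$ have the same $B^*$. For (a) write
$g=\varphi g_0$, where, after a diffeomorphism, $g_0$ is a constant metric of
volume one. Taking $\phi=0$ in the definition of the stable norm gives
$\|a\|_g\le\bar\varphi\,\|a\|_{g_0}$. Hence
$|B^*|\le\frac{4\pi}3\bar\varphi^{\,3}$, and (\ref{volin}) yields
$$\int\varphi^{3/2}dz\le\bar\varphi^{\,3/2}.$$
By Jensen's inequality $\varphi$ is constant. $\Box$

\section{Proofs of Lemmas \ref{L1}, \ref{L2} and \ref{L3}}

The first proof draws on the theory of homogenisation. Smooth quasi-periodic
correctors go back to Kozlov \cite{Ko}. Positivity of their Jacobian in the plane
is due, in the periodic case, to Alessandrini and Nesi \cite{AN}. We give the
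arguments in the form needed here.

\pf{Lemma \ref{L1}}
By the theorem of Laudenbach and Blank \cite{LB}, two cohomologous nowhere
vanishing closed $1$-forms on a closed three-manifold differ by a diffeomorphism
isotopic to the identity. So there are {\it straightened coordinates} on $\T^3$
in which $d\theta$ is the constant form $a$. In case (P) they are simply
$(x,\theta+\alpha\cdot x)$. We record two facts, neither of which depends on the
coordinates.

First, there is an integer $r$ such that for all $j\ge0$ and all
$\phi\in C^\infty(\T^3)$
\begin{equation}\label{poin}
\|d\phi\|_{C^j}\le C_j\|d\theta\wedge d\phi\|_{C^{j+r}} .
\end{equation}
In straightened coordinates this follows from Fourier series and
$|a\times k|\ge\gamma'|k|^{-\tau}$.

Second, a smooth closed $2$-form $\omega$ with $d\theta\wedge\omega=0$ equals
$d\theta\wedge\zeta$ for a smooth closed $1$-form $\zeta$. Indeed, in
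straightened coordinates the $k$-th Fourier coefficient of $\omega$, viewed as a
vector, is orthogonal to $a$ and to $k$. For $k\ne0$ it is thus a multiple of
$a\times k$, and the multipliers decrease rapidly by the Diophantine condition.
For $k=0$ it is the cross product of $a$ with a constant covector.

{\it Existence.} A closed form $\eta$ with mean $b$ determines a field $W$
tangent to the leaves by $QW=\xi\eta$ on $\ker\nu$. The condition $\dv W=0$ says
that $\int\xi\langle\eta,d\phi\rangle\,dz=0$ for all $\phi$, where
$\langle\ ,\ \rangle$ is dual to $Q|_{\ker\nu}$. In straightened coordinates let
$D_1,D_2$ be constant vector fields spanning $\ker a$, and write
$\eta=b+d\chi$. The condition becomes
\begin{equation}\label{cell}
\sum_{i,j}D_j\big(\sigma_{ij}\,(b(D_i)+D_i\chi)\big)=0,
\end{equation}
with a smooth positive definite matrix $\sigma$ on $\T^3$. Add
$\varepsilon\Delta\chi$ to the left side and let $\chi_\varepsilon$ be the
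solution with mean zero. Apply $\partial^\kappa$, multiply by
$\partial^\kappa\chi_\varepsilon$ and integrate. The commutators contain only
lower derivatives of $D\chi_\varepsilon=(D_1\chi_\varepsilon,D_2\chi_\varepsilon)$.
Hence, by induction on $|\kappa|$, the function $D\chi_\varepsilon$ is bounded in
every Sobolev norm uniformly in $\varepsilon$. By (\ref{poin}) so is
$\chi_\varepsilon$, and a limit solves (\ref{cell}). Taking $b=-dx_i$ gives
$\eta_i$ and $W_i$.

{\it The identities.} Choose $v_1,v_2$ as in (\ref{norm}) with
$v_1\times v_2=\nu$. Then $W_i=\xi\sum_j\eta_i(v_j)v_j$, so
$$
J=\xi^2\det\big(\eta_i(v_j)\big)=\xi^2\det(\nu,\eta_1,\eta_2)
=\xi^3\det(d\theta,\eta_1,\eta_2).
$$
The integral of the determinant of three closed $1$-forms is the determinant of
their means. Here that is $\det(a,-dx_1,-dx_2)=1$, which proves the first
identity in (\ref{two}).

By the second fact above, $W_i=d\theta\times\zeta_i$ with $\zeta_i$ closed, and
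then $\bar W_i=a\times\bar\zeta_i$. Consequently
$$
W_1\times W_2=\det(d\theta,\zeta_1,\zeta_2)\,d\theta,\qquad
\bar W_1\times\bar W_2=\det(a,\bar\zeta_1,\bar\zeta_2)\,a .
$$
So $J\xi=\det(d\theta,\zeta_1,\zeta_2)$, and its integral is $G$.

{\it Positivity.} By the first identity it suffices to show that $J$ never
vanishes. If $J$ vanishes at a point, then some non-trivial constant combination
$\eta=b+d\chi$ of $\eta_1,\eta_2$ vanishes on $\ker\nu$ there. In straightened
coordinates the lifted leaf through this point is a plane. On it $\eta=dy$, where
$y$ solves the uniformly elliptic equation $\sum D_j(\sigma_{ij}D_iy)=0$ and has
a critical point, at which we may take $y=0$. Moreover $|y-\ell|\le C$ for a
non-constant linear function $\ell$.

We claim that $\{y>0\}$ is connected. It contains the half-plane $\{\ell>C\}$,
and any component $U$ not containing this half-plane lies in the strip
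$\{|\ell|\le C\}$. Then $w=y\,{\bf 1}_U$ is bounded. Let $\psi$ be a cut-off
function equal to $1$ on the disc of radius $R$, supported in the disc of radius
$2R$, with $|\nabla\psi|\le C/R$. Testing the equation with $w\psi^2$ gives
$$
\int|\nabla w|^2\psi^2\le C\int w^2|\nabla\psi|^2\le C/R .
$$
So $w\equiv0$, which is absurd. In the same way $\{y<0\}$ is connected.

By the Hartman--Wintner theorem \cite{HW}, a neighbourhood of a critical zero of
a non-constant solution is divided into at least four sectors in which the sign
of $y$ alternates. Join two positive sectors through the critical point and also
by an arc in $\{y>0\}$. The resulting Jordan curve separates two negative
sectors, which contradicts the connectedness of $\{y<0\}$. $\Box$

\pf{Lemma \ref{L2}}
For positive integers $r,K$ put $s=18(r+2)$. Let $F$ be the set of
$\alpha\in\D$ with $|\alpha|\le K$ for which (\ref{poin}) holds for $j=0$ with
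$C_0=K$, and the $C^s$ norms of $X$, $d\theta$, $\xi^{\pm1}$, $\eta_i$, $W_i$ are
at most $K$. These sets cover $\D$. They are projections of Borel subsets of
complete separable metric spaces, as are $\D$ and the sets $\K_E$ used above, so
all of them are measurable. We shall use the interpolation inequality
\begin{equation}\label{interp}
\|h\|_{C^r}\le C\|h\|_{L^2}^{17/18}\|h\|_{C^s}^{1/18}.
\end{equation}

Let $\alpha,\beta\in F$ and $\delta=|\beta-\alpha|$; we may assume $\delta\le1$.
Primes refer to $\beta$, and $Y=X'-X$. By (\ref{flux}),
$\|Y\|_{L^2}^2\le C\delta\|Y\|_{L^2}$. Hence (\ref{interp}) gives
$\|Y\|_{C^r}\le C\delta^{3/4}$. By (\ref{quad}),
\begin{equation}\label{diff}
\xi'd\theta'-\xi\,d\theta=QY .
\end{equation}
So $d\theta\wedge d\theta'=O(\delta^{3/4})$ in $C^r$. Apply (\ref{poin}) to the
periodic function $\theta'-\theta-(a'-a)\cdot z$, and then use (\ref{diff})
again. We find, uniformly on $\T^3$,
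$$
d\theta'-d\theta=O(\delta^{3/4}),\qquad \xi'-\xi=O(\delta^{3/4}).
$$
Now set
$$
Z=Y-\sum(\beta_i-\alpha_i)W_i,\qquad
\omega=d\theta'-d\theta-\sum(\beta_i-\alpha_i)\eta_i .
$$
The field $Z$ is divergence free and $O(\delta^{3/4})$, and the form $\omega$ is
exact. Each $QW_i-\xi\eta_i$ is a bounded multiple of $d\theta$. Subtracting
these relations from (\ref{diff}) gives
$$
QZ=\xi\omega+\mu\,d\theta+O(\delta^{3/2})
$$
with a function $\mu=O(\delta^{3/4})$. Moreover
$\nu(Z)=\nu(Y)=-\frac12Q(Y)=O(\delta^{3/2})$. Evaluating on $Z$ we get
$$
\xi^{-1}Q(Z)=\omega(Z)+O(\delta^{9/4}).
$$
The integral of $\omega(Z)$ is zero, and $|Z|^2\le C(Q(Z)+\nu(Z)^2)$. Therefore
$\|Z\|_{L^2}\le C\delta^{9/8}$, and (\ref{interp}) gives
$\|Z\|_{C^0}\le C\delta^{17/16}$. $\Box$

\pf{Lemma \ref{L3}}
By hypothesis $\D$ consists of all Diophantine slopes. Fix also a foliation with
compact leaves for each rational slope. In case (M) use the same foliation, with
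opposite normals, for opposite classes. Below, slopes range over a bounded part
of $\D\cup\Q^2$.

The fields $X_\alpha$ are uniformly Lipschitz in $z$. Indeed, the leaves have
uniformly bounded curvature. In case (P) this follows from Lemma \ref{L4}(i) and
Schauder estimates. In case (M) it is Schoen's estimate \cite{S} for complete
stable minimal surfaces in a closed three-manifold. Next write $\nu=\xi\,df$. On
each lifted leaf $\xi$ is a positive solution of the Jacobi equation, and the
transverse derivative $p_u$, or $-\nabla_NN$, is the leafwise gradient of
$\log\xi$. This is bounded by Harnack's inequality and interior estimates.

Let $\alpha=l/q$ with $l\in\Z^2$, and let $\Sigma\subset\T^3$ be one of its
compact leaves. It is Poincar\'e dual to the primitive integer vector $q_0a$,
where $0<q_0\le q$. Take any other slope $\beta$, with class $a'$, and put
$Y=X_\beta-X_\alpha$. The flux of $Y$ through $\Sigma$ is $q_0\,a\cdot\bar Y$. By
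(\ref{quad}) and (\ref{norm}) this means that
$$
\frac12\int_\Sigma Q(Y)\,dA=-q_0\,a\cdot\bar Y,
$$
where $dA$ is the area defined by $Q$. Also $\nu'(Y)\ge0$, and so
$a'\cdot\bar Y\ge0$: integrate over a compact leaf if $\beta$ is rational, and
use $d\theta'$ if $\beta\in\D$. Hence
$$
\int_\Sigma|Y|^2dA\le Cq\,(a'-a)\cdot\bar Y\le Cq|\beta-\alpha| .
$$
As $Y$ is uniformly Lipschitz and bounded, the left side is at least
$C^{-1}\max_\Sigma|Y|^4$. This holds for every leaf, so
\begin{equation}\label{rat}
\|X_\beta-X_{l/q}\|_{C^0}\le C\,|q\beta-l|^{1/4}.
\end{equation}

Take two slopes $\beta,\beta'$ at distance $\delta\le1$. By Dirichlet's theorem
there are $1\le q\le\delta^{-2/3}$ and $l\in\Z^2$ with
$|q\beta-l|\le C\delta^{1/3}$. Then also $|q\beta'-l|\le C\delta^{1/3}$, and
(\ref{rat}) gives
$$
\|X_\beta-X_{\beta'}\|_{C^0}\le C|\beta-\beta'|^{1/12}.
$$
Thus for each $z$ the map $\alpha\mapsto X_\alpha(z)\in S_z$ extends to a locally
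H\"older map, defined on $\R^2$ in case (P) and on the sphere of directions in
case (M).

The extension is onto. In case (P) this follows from $|p_\alpha-\alpha|\le C$ and
Brouwer's theorem. In case (M) it is an odd map between two-spheres, so its
degree is odd by Borsuk's theorem.

Finally, for every $\tau$ each irrational non-Diophantine slope lies in
infinitely many of the discs $|q\alpha-l|<q^{-\tau}$. So the non-Diophantine
slopes form a set of Hausdorff dimension zero, and the image of this set under a
locally H\"older map has zero area. Hence, for every $z$, almost every point of
$S_z$ is $X_\alpha(z)$ for a Diophantine direction. $\Box$

\section{Discussion and open problems}

The proofs use the hypotheses only for rational and Diophantine slopes. We have
not been able to remove the smoothness assumption for the Diophantine ones. It is
part of the question in \cite{BM}, but not of the versions in \cite{OP} and
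\cite{Ba2}. The proof of Lemma \ref{L3} shows that the rational foliations alone
extend to a H\"older family of calibrations which covers the phase space. What is
missing is the bound $m(\K_E)\le\int_EG^{3/4}d\alpha$ for such a family. Proving
it would remove the smoothness assumption from Theorem \ref{T3}, and would settle
for $\T^3$ the question of \cite{N} whether the stable norm and the volume
determine a flat metric.

The case $n\ge3$ remains open. Lemma \ref{L1} is two-dimensional in two ways. The
second identity in (\ref{two}) rests on the existence of stream functions along
the leaves. Also, the Jacobian of the correctors can change sign in dimension
three, as Briane, Milton and Nesi \cite{BMN} have shown. For compactly supported
potentials Bialy and MacKay found that rigidity fails when $n\ge3$. It would be
interesting to know whether the periodic problem has the same threshold.

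The examples of \cite{MNS} and \cite{N} show that (\ref{volin}) can be strict.
One may ask for a description of all the metrics which satisfy the hypothesis of
Theorem \ref{T3}. By part (a), none of the non-flat ones lies in the conformal
class of a flat metric.

\end{document}
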